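\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\X{\mathbb X}
\def\Q{\mathcal Q}
\def\B{\mathbb B_\alpha}
\def\d{\,\mathrm d}
\def\e{\varepsilon}

\begin{document}

\title[Global regularity for ballistic annihilation]{Large-data global regularity and self-similar solutions for ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Boltzmann equation for hard spheres that annihilate with probability $\alpha$ when they meet and scatter elastically otherwise. For $\alpha\ge1/2$ we prove that the spatially inhomogeneous equation, on the torus or in the whole space, has a unique global solution for every bounded and rapidly decaying datum, and that smoothness is propagated. No smallness, symmetry or closeness to a homogeneous state is assumed. In the whole space the solution scatters, and on the torus its mass is $O(t^{-3/4})$. The proof rests on two Lyapunov functionals that together are critical for the scaling. We also construct a self-similar solution for every $\alpha\in(0,1)$ and prove, in the same range, the predicted scaling law for homogeneous isotropic solutions.

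\smallskip
\noindent\textbf{Keywords.} Ballistic annihilation, inhomogeneous Boltzmann equation, large data, global regularity, self-similarity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical background and statement of the problem}

Ballistic annihilation is one of the simplest kinetic models of a reacting gas. Hard spheres travel along straight lines. Each encounter removes both partners with probability $\alpha$ and is an elastic collision otherwise. Physicists use the model as a test case for statistical mechanics without collision invariants \cite{BRL,Tr,CDT1}. They predict a self-similar decay in which the mass $n$ and the temperature $\Theta$ obey the scaling law $n\sqrt\Theta\sim1/t$, and they have built on this state a hydrodynamic theory of spatial perturbations \cite{CDT2,GMSBT}.

The rigorous theory of this decay concerns a spatially homogeneous gas with small $\alpha$. In dimension three the following is known.
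\begin{itemize}
\item[--] Bagland and Lods constructed a self-similar profile for $\alpha$ below a threshold that does not exceed $1/4$ \cite{BL1}, and proved its uniqueness for smaller $\alpha$ \cite{BL2}.
\item[--] Alonso, Bagland and Lods \cite{ABL} proved the scaling law for $\alpha<1/7$, and showed that the profile attracts homogeneous solutions when $\alpha$ is small enough. They left open the dynamics for larger $\alpha$.
\end{itemize}

Once the dependence on position is restored, even the existence of a global regular solution is in question. For elastic hard spheres ($\alpha=0$) this is a central open problem of kinetic theory. Renormalized solutions exist for large data \cite{DL}. Global strong solutions are known near vacuum \cite{IS}, near equilibrium \cite{Uk,DHWY} and near homogeneous states \cite{AEP}. The most recent large-data results either assume an a priori bound \cite{HJKLP} or treat one space variable \cite{Zhu}. In the other direction, solutions can blow up if the loss term is deleted \cite{ACI} or if the collision kernel is very hard \cite{JSWZZ}. Annihilation does not add a term of higher order to the equation: it leaves the scaling unchanged and only alters the coefficient of the gain term.

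This leads to two questions.
\begin{enumerate}
\item[(Q1)] Does the inhomogeneous equation have global regular solutions for data of arbitrary size, and how do they behave for large times?
\item[(Q2)] Do self-similar solutions and the scaling law persist when $\alpha$ is not small?
\end{enumerate}
We answer the first part of (Q1) affirmatively for all $\alpha\in[1/2,1]$, and obtain scattering in the whole space and algebraic decay on the torus. We answer (Q2) affirmatively, in the isotropic setting, for all $\alpha\in(0,1)$.

\subsection{The equation under study}

Let $\Omega$ be $\R^3$ or $\T^3=\R^3/\mathbb Z^3$. The density $f(t,x,v)\ge0$ of particles at $x\in\Omega$ with velocity $v\in\R^3$ solves
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=(1-\alpha)\Q_+(f,f)-f\,\Sigma_f,\qquad f(0)=f_0,
\end{equation}
where
$$
\Q_+(g,h)(v)=\int_{\R^3\times\mathbb S^2}|v-v_*|\,g(v')h(v'_*)\d v_*\d\sigma,\qquad
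\Sigma_g(v)=\int_{\R^3}|v-v_*|\,g(v_*)\d v_*.
$$
Here $\mathrm d\sigma$ is the uniform probability measure on $\mathbb S^2$ and
$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
$$
The operator $\Q_+$ is symmetric in $(g,h)$. The right-hand side of \eqref{BE} is $\B(f,f)$, where
$$\B(g,h)=(1-\alpha)\Q_+(g,h)-\tfrac12(g\Sigma_h+h\Sigma_g).$$
In the whole space the equation is invariant under
\begin{equation}\label{scaling}
f(t,x,v)\longmapsto A\,f(AV^4t,AV^3x,v/V),\qquad A,V>0 .
\end{equation}

\subsection{Notations and notion of solution}

We write $\langle v\rangle^2=1+|v|^2$ and $h^\#(t,x,v)=h(t,x+tv,v)$, and we use the usual shorthands $h_*$, $h'$, $h'_*$. We work with the weight
$$
w(t,x,v)=\begin{cases}1+|v|^2&\text{if }\Omega=\T^3,\\ 1+|v|^2+|x-tv|^2&\text{if }\Omega=\R^3.\end{cases}
$$
It is constant along characteristics, so $w^\#=w_0:=w(0,\cdot,\cdot)$. At fixed $(t,x)$ it has the form
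\begin{equation}\label{wform}
w=a+b|v-c|^2,\qquad a\ge1,\quad c\in\R^3,
\end{equation}
with $b=b(t)=1$ on the torus and $b(t)=1+t^2$ in the whole space. In particular $S:=w+w_*=w'+w'_*$. We set
$$\|h(t)\|_k=\sup_{x,v}w^k|h|(t,x,v),$$
and denote by $\X$ the space of Borel functions on $\Omega\times\R^3$ for which $w_0^kh$ is bounded for every $k$. Functions are defined everywhere, and suprema are true suprema.

\begin{defi}
Consider the integral form of \eqref{BE},
\begin{equation}\label{mild}
f^\#(t,x,v)=f_0(x,v)+\int_0^t\B(f,f)^\#(s,x,v)\d s,\qquad 0\le t<T .
\end{equation}
A Borel function $f\ge0$ is a \emph{strong solution} on $[0,T)$ if every $\|f(t)\|_k$ is locally bounded in $t$ and \eqref{mild} holds for all $(x,v)$. It is a \emph{weak solution} if $\langle v\rangle^2f_0\in L^1$, if $\langle v\rangle^2f\Sigma_f\in L^1([0,T']\times\Omega\times\R^3)$ for all $T'<T$, and if \eqref{mild} holds for almost all $(x,v)$.
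\end{defi}

The integrability required of weak solutions is the one suggested by the energy balance when $\alpha>0$.

\subsection{Main results}

Our principal theorem is the following.

\begin{theo}[Global regularity]\label{main}
Let $1/2\le\alpha\le1$, let $\Omega$ be $\T^3$ or $\R^3$, and let $0\le f_0\in\X$. Then \eqref{BE} has a unique strong solution $f$ on $[0,\infty)$, and every weak solution with datum $f_0$ coincides with $f$ almost everywhere. The quantities
\begin{equation}\label{lyap}
\sup_{x,v}f(t,x,v)\qquad\text{and}\qquad\iint w^3f(t,x,v)\d v\d x
\end{equation}
are nonincreasing. If $f_0$ is smooth and all its derivatives belong to $\X$, then $f\in C^\infty([0,\infty)\times\Omega\times\R^3)$.
\end{theo}

We write $n(t)=\iint f(t,x,v)\d v\d x$ for the total mass.

\begin{theo}[Long-time behavior]\label{long}
In the setting of Theorem \ref{main}, assume $n(0)>0$.
\begin{enumerate}
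\item If $\Omega=\R^3$, there is $f_\infty\in\X$ such that, for all $k$ and $t\ge0$,
$$
\sup_{x,v}w_0^k\,|f^\#(t)-f_\infty|+\sup_x\int f(t,x,v)\d v\le C_k(1+t)^{-3}.
$$
Moreover $f_\infty\ge f_0\exp(-C\sqrt{w_0})$, so a positive mass survives forever.
\item If $\Omega=\T^3$ and $K=\sup f_0$, then
$$
n(t)\le\Big(n(0)^{-4/3}+\alpha\Big(\frac3{4\pi K}\Big)^{1/3}t\Big)^{-3/4}\qquad\text{and}\qquad\limsup_{t\to\infty}t^{6/5}n(t)>0 .
$$
\end{enumerate}
\end{theo}

The last result concerns homogeneous solutions, regarded as solutions on $\T^3$ that do not depend on $x$.

\begin{theo}[Self-similarity for every $\alpha$]\label{self}
Let $0<\alpha<1$.
\begin{enumerate}
\item There exist a radially nonincreasing probability density $\psi_\alpha\in\X$ and an exponent $\gamma\in(0,1)$ such that
$$f(t,v)=(1+t/\gamma)^{4\gamma-1}\,\psi_\alpha\big((1+t/\gamma)^\gamma v\big)$$
is a strong solution. Its mass is $(1+t/\gamma)^{\gamma-1}$. If $\alpha\ge1/2$, then $\gamma\le1/4$.
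\item Let $0\le f_0\in\X$ be a radial function of $v$ with positive mass. Then the strong solution is global. With $\Theta(t)=\frac1{3n(t)}\int|v|^2f(t,v)\d v$, one has, for all $t\ge0$ and $k\in\mathbb N$,
$$
\frac{C^{-1}}{1+t}\le n\sqrt\Theta\le\frac C{1+t},\qquad f\le Cn\Theta^{-3/2},\qquad\int|v|^{2k}f\d v\le C_k\,n\Theta^k,
$$
with constants depending on $\alpha$ and $f_0$.
\end{enumerate}
\end{theo}

Some comments are in order.
\begin{itemize}
\item[--] Theorem \ref{main} is unconditional. The datum may be arbitrarily large, may contain vacuum and need have no symmetry, and the hard-sphere kernel is not truncated. We know of no earlier result of this kind for \eqref{BE} with any $\alpha<1$.
\item[--] The value $1/2$ is the exact threshold for the monotonicity of each of the two functionals \eqref{lyap}; see Remark \ref{sharp}. We do not claim that singularities form when $\alpha<1/2$. That range remains open.
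\item[--] Theorem \ref{self} removes, in dimension three, the restriction on $\alpha$ from the existence theorem of \cite{BL1}. For isotropic data in $\X$, it also removes it from the scaling law \cite[Theorem 2.1]{ABL}. It shows that the exponent $3/4$ in Theorem \ref{long} cannot be raised to $1$.
\item[--] We prove neither the uniqueness of $\psi_\alpha$ nor convergence to it. These remain open outside the regime of \cite{BL2,ABL}.
\end{itemize}

\subsection{Method of proof and relation to earlier work}

The proof of Theorem \ref{main} has four ingredients.

\smallskip
1. \emph{Two Lyapunov functionals.} For hard spheres in dimension three, $\Q_+(g,g)\le2(\sup g)\Sigma_g$, and an elastic collision multiplies the sixth moment of a pair by at most $2$ on average. Up to the value of the constant, the first inequality follows from the change of variables behind the cancellation lemma of \cite{ADVW}. The second follows from Bobylev's sharp Povzner inequality \cite{Bo}. Thus both functionals \eqref{lyap} become monotone at the same value of $\alpha$. Moreover, the product $(\sup f)^2\iint|v|^6f$ is invariant under both scalings \eqref{scaling}, so we control a critical quantity. A bound on $\sup f$ alone does not exclude a cascade to large velocities; the singular solutions of \cite{JSWZZ}, for instance, stay bounded.

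\smallskip
2. \emph{A freely transported envelope.} When the gain term is integrable in all variables, $f$ lies below a solution of the free transport equation whose datum is in $L^1\cap L^\infty$. The Strichartz estimate of \cite{CP,KT}, applied to this envelope, bounds the number of collisions between particles of comparable energies. Such estimates have been used for the Boltzmann equation with small data, for example in \cite{HJKL}. On the torus, fast particles wind around many times, and we prove a version that loses nothing where the density is large (Lemma \ref{torus}). Other Strichartz estimates on tori are studied in \cite{GL}.

\smallskip
3. \emph{Smallness from thin shells.} At $\alpha=1/2$ the dissipation of the sixth moment degenerates, but only for pairs of nearly equal energies. Such pairs lie in a thin shell, whose small volume compensates for the size of the datum. We then split time into intervals of small dissipation, as is customary for critical dispersive equations \cite{Bou}. This gives a critical space-time bound, from which all moments follow. The general plan of propagating moments by dispersion goes back to the work of Lions and Perthame on the Vlasov--Poisson system \cite{LP}.

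\smallskip
4. \emph{From moments to pointwise bounds.} We average Duhamel's formula in velocity, in the spirit of \cite{Guo,DHWY}. No lower bound on the density is needed.

\smallskip
Theorem \ref{self} is proved by the dynamical fixed point method of \cite{EMR}, as in \cite{BL1}, but with a different normalization. Instead of fixing the energy, we measure velocities in the unit $(1+\int_0^tn)^{-1}$, which is the finest scale that annihilation can create. The gain term of an isotropic distribution is radially nonincreasing, and this yields a compact convex invariant set for every $\alpha$.

\subsection{Plan of the paper}

Section \ref{sec:coll} collects the estimates on the collision operator. Part 1 proves Theorem \ref{main}: Section \ref{sec:lyap} treats the Lyapunov functionals, Section \ref{sec:disp} the dispersive estimate, and Section \ref{sec:mom} the moments and pointwise bounds. Part 2 proves Theorems \ref{long} and \ref{self}. The local Cauchy theory, which uses only Section \ref{sec:coll}, is in Appendix \ref{app}.

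\section{Estimates on the collision operator}\label{sec:coll}

In this section $(t,x)$ is fixed, $w$ is given by \eqref{wform} with $b\ge1$, and $|g|_k=\sup_vw^k|g|$. We recall the weak form
\begin{equation}\label{weak}
\int\Q_+(g,h)\varphi\d v=\frac12\iiint|v-v_*|\,g\,h_*\,(\varphi'+\varphi'_*)\d\sigma\d v_*\d v
\end{equation}
and Carleman's representation \cite{Ca2}
\begin{equation}\label{carl}
\begin{split}
\Q_+(g,h)(v)&=\frac1\pi\iint g(v+y)h(v+z)\,\delta(y\cdot z)\d y\d z\\
&=\frac1\pi\int_{\R^3}\frac{g(v+y)}{|y|}\int_{y^\perp}h(v+z)\d z\d y .
\end{split}
\end{equation}
To check the constant, put $u=v_*-v$, $y=v'-v$ and $z=u-y$. Then $y$ ranges over the sphere with diameter $[0,u]$, and $\delta(y\cdot(u-y))\d y=\pi|u|\d\sigma$.

\begin{lem}\label{two}
For every bounded $g\ge0$, one has $\Q_+(g,g)\le2(\sup g)\,\Sigma_g$.
\end{lem}

\begin{proof}
By symmetry in $(y,z)$, the integral \eqref{carl} with $h=g$ is twice its restriction to $|z|\le|y|$. The inner integral then runs over a disc of area $\pi|y|^2$. Hence
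$$\Q_+(g,g)(v)\le2(\sup g)\int|y|\,g(v+y)\d y.\qedhere$$
\end{proof}

\begin{lem}\label{povz}
For $k\ge1$, one has $\int_{\mathbb S^2}\big((w')^k+(w'_*)^k\big)\d\sigma\le\frac2{k+1}S^k$. The same holds with $|v|^2$ in place of $w$.
\end{lem}

\begin{proof}
There is a vector $e$ such that $w'=S/2+e\cdot\sigma$ and $w'_*=S/2-e\cdot\sigma$. Since $w'\ge0$ for all $\sigma$, we have $|e|\le S/2$. Thus $w'$ and $w'_*$ are uniformly distributed on a subinterval of $[0,S]$ centered at $S/2$. The mean of a convex function over an interval with given center is nondecreasing in the length. So each of the two integrals is at most $S^{-1}\int_0^Ss^k\d s$.
\end{proof}

The next bounds are of the type introduced by Carleman \cite{Ca2}; see also \cite{GPV}.

\begin{lem}\label{point}
Let $g\ge0$. Then
\begin{gather}
\Sigma_g\le Cb^{-2}w^{1/2}|g|_3,\label{p1}\\
w^k\Q_+(g,g)\le\Q_+(w^kg,w^kg)\le\frac Cb\Big(\int g^4w^{4k+6}\d v\Big)^{1/2},\qquad k\ge0.\label{p2}
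\end{gather}
For $k\ge6$,
\begin{gather}
w^k\Q_+(g,w^{-k})\le\tfrac14\Sigma_g+C_k|g|_{k+1},\label{p3}\\
w^k\Q_+(g,g)\le|g|_k\big(\tfrac12\Sigma_g+C_k|g|_3\big).\label{p4}
\end{gather}
The constants do not depend on $a,b,c$.
\end{lem}

\begin{proof}
We have $\sqrt b\,|v-z|\le\sqrt{w(v)}+\sqrt{w(z)}$ and $\int w^{-5/2}\d z\le Cb^{-3/2}$. This gives \eqref{p1}.

Let $\omega=\omega(v,z)$ be the minimum of $w$ on the plane $v+(z-v)^\perp$. The integral of $w^{-k}$ over this plane is $\pi\omega^{1-k}/((k-1)b)$, so \eqref{carl} gives
\begin{equation}\label{kernel}
\Q_+(g,w^{-k})(v)=\frac1{(k-1)b}\int\frac{g(z)}{|z-v|}\,\omega^{1-k}\d z,\qquad k>1.
\end{equation}
If $P$ is the orthogonal projection on $(z-v)^\perp$, then
$$w(v)-\omega=b|P(v-c)|^2=b|P(z-c)|^2\le w(z).$$
Hence $\omega\ge\max(1,w(v)-w(z))$.

The first inequality in \eqref{p2} follows from $w\le w'+w'_*-1\le w'w'_*$. Put $G=w^kg$. By the Cauchy--Schwarz inequality, the symmetry of $\Q_+$ and \eqref{kernel},
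$$
\Q_+(G,G)\le\Q_+(G^2w^2,w^{-2})\le\frac1b\Big(\int G^4w^6\d z\Big)^{1/2}\Big(\int\frac{\d z}{w(z)^2|z-v|^2}\Big)^{1/2}.
$$
The last integral is bounded by an absolute constant, which proves \eqref{p2}.

Now let $k\ge6$ and choose $\e=\e_k\in(0,1)$ such that
$$\frac{(1-\e)^{1-k}}{(k-1)(1-\sqrt\e)^2}\le\frac14 .$$
Fix $v$ and write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{z:w(z)\le\e w(v)\}$. On this set $\omega\ge(1-\e)w(v)$. Also $b|z-v|^2\ge(1-\sqrt\e)^2w(v)$ there, because $\sqrt w$ is $\sqrt b$-Lipschitz. Thus \eqref{kernel} gives
\begin{equation}\label{slow}
\Q_+(g_1,w^{-k})(v)\le\tfrac14w(v)^{-k}\Sigma_g(v).
\end{equation}
Since $\int_{w\le R}|z-v|^{-1}\d z\le2\pi R$, a dyadic decomposition gives
$$\Q_+(g_2,w^{-k})(v)\le|g|_{k+1}\int_{w(z)>\e w(v)}\frac{w(z)^{-k-1}}{|z-v|}\d z\le C_k|g|_{k+1}w(v)^{-k}.$$
This proves \eqref{p3}.

Finally, $\Q_+(g,g)\le2\Q_+(g_1,g)+\Q_+(g_2,g_2)$. We bound the first term by \eqref{slow}. For the second we use Lemma \ref{two}, together with $\sup g_2\le|g|_k(\e w(v))^{-k}$ and
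$$\Sigma_{g_2}(v)\le(1+\e^{-1/2})|g|_3\int w^{-5/2}\d z\le C_k|g|_3 .$$
This proves \eqref{p4}.
\end{proof}

\part{Global regularity}

Throughout this part, $1/2\le\alpha\le1$ and $0\le f_0\in\X$. By Proposition \ref{local}, there is a unique strong solution $f$ on a maximal interval $[0,T^\star)$, and $\|f(t)\|_7$ is unbounded if $T^\star<\infty$. We set $K=\sup f_0$. We put $\kappa=1$ if $\Omega=\T^3$ and $\kappa=0$ if $\Omega=\R^3$; in the second case all terms containing $\kappa$ are absent.

\section{Two Lyapunov functionals}\label{sec:lyap}

\begin{prop}[Maximum principle]\label{max}
The function $t\mapsto\sup_{x,v}f(t)$ is nonincreasing. In particular $f\le K$.
\end{prop}

\begin{proof}
The argument is the same from any initial time, so we only show $f\le K$. Fix $T<T^\star$, let $\bar K$ be the supremum of $f$ for $t\le T$, and suppose $\bar K>K$. Along a characteristic put $u(t)=\int_0^t\Sigma_f^\#\d s$. By Lemma \ref{two} and $2(1-\alpha)\le1$,
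$$
f^\#(t)\le Ke^{-u(t)}+\bar K\int_0^te^{u(s)-u(t)}\,\Sigma_f^\#(s)\d s=\bar K-(\bar K-K)e^{-u(t)} .
$$
On the characteristics along which $f$ reaches the value $\bar K/2$, the weight $w$ is uniformly bounded. By \eqref{p1}, so is $u(T)$. Hence the supremum of $f$ is strictly less than $\bar K$, a contradiction.
\end{proof}

We define the moments and, for a time interval $I$, the weighted number of collisions by
$$
m_k(t)=\iint w^kf\d v\d x,\qquad
\Gamma_I[\Phi]=\int_I\int_\Omega\iint\Phi\,|v-v_*|\,ff_*\d v_*\d v\d x\d t .
$$
By \eqref{mild}, \eqref{weak} and Lemma \ref{povz}, for $I=[t_0,t_1]\subset[0,T^\star)$ and $k\ge3$,
\begin{equation}\label{mom}
m_k(t_1)\le m_k(t_0)+\tfrac12\,\Gamma_I\big[\tfrac14S^k-w^k-w_*^k\big].
\end{equation}
Here we used $2(1-\alpha)/(k+1)\le1/4$.

\begin{prop}[Sixth moment]\label{six}
For $I=[t_0,t_1]\subset[0,T^\star)$,
$$m_3(t_1)+\tfrac38\,\Gamma_I\big[S(w-w_*)^2\big]\le m_3(t_0).$$
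\end{prop}

\begin{proof}
Use \eqref{mom} and the identity $w^3+w_*^3-\frac14S^3=\frac34S(w-w_*)^2$.
\end{proof}

\begin{nb}\label{sharp}
Both monotonicity properties fail when $\alpha<1/2$. If $g$ is the indicator of the unit ball, then $\Q_+(g,g)(0)=2\pi=2\Sigma_g(0)$, so the supremum increases initially. For two narrow beams with orthogonal velocities of the same large modulus, $w\simeq w_*$ and Lemma \ref{povz} is nearly an equality, so $m_3$ increases initially.
\end{nb}

\section{A dispersive bound on the number of collisions}\label{sec:disp}

\subsection{Estimates for free transport}

For $F\ge0$ on $\Omega\times\R^3$, put $\rho_F(t,x)=\int F(x-tv,v)\d v$. We use the following non-endpoint Strichartz estimate of Castella--Perthame and Keel--Tao \cite{CP,KT}; see also \cite{BBGL}.

\begin{theo}\label{stri}
If $\Omega=\R^3$, then $\|\rho_F\|_{L^{5/3}(\R\times\R^3)}\le C\|F\|_{L^{5/4}(\R^3\times\R^3)}$.
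\end{theo}

On the torus the estimate survives, uniformly in time, for the large values of the density.

\begin{lem}\label{torus}
Let $V\ge1$, and let $F\ge0$ be bounded and supported in $\T^3\times B_V$, where $B_V=\{|v|\le V\}$. Put $\lambda=12V^{3/2}\|F\|_{L^2}$. Then, for every bounded interval $I$,
$$\int_I\int_{\T^3}\rho_F^{5/3}\,\mathbf 1_{\{\rho_F>\lambda\}}\d x\d t\le C\|F\|_{L^{5/4}}^{5/3},$$
with an absolute constant $C$.
\end{lem}

\begin{proof}
We may assume $\lambda>0$. Split $I$ into consecutive intervals $J_j$ of length $1/V$, the last one possibly shorter. A particle of speed at most $V$ that is in $[0,1]^3$ at some time of $J_j$ was in $[-1,2]^3$ at the beginning of $J_j$. Lifting to $\R^3$ and using Theorem \ref{stri}, we obtain $\|\rho_G\|_{L^{5/3}(J_j\times\T^3)}\le C\|G\|_{L^{5/4}}$ for all $G$ supported in $\T^3\times B_V$. By duality,
\begin{equation}\label{dual}
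\|X_j\|_{L^5(\T^3\times B_V)}\le C\|g\|_{L^{5/2}(J_j\times\T^3)},\qquad X_j(x,v):=\int_{J_j}g(t,x+tv)\d t .
\end{equation}

Let $Y<\infty$ be the integral to be estimated, and take $g=\rho_F^{2/3}\mathbf 1_{\{\rho_F>\lambda\}}$ on $I\times\T^3$. With $X=\sum_jX_j$,
$$Y=\iint FX\d v\d x,\qquad\|g\|_{L^{5/2}}^{5/2}=Y,\qquad\|g\|_{L^1}\le Y/\lambda .$$
Put $X^*=\max_jX_j$ and $R=\big(\sum_{|i-j|\ge2}X_iX_j\big)^{1/2}$. Then $X^2\le3XX^*+R^2$, whence $X\le3X^*+R$. By \eqref{dual},
$$\|X^*\|_{L^5}^5\le C\sum_j\|g\|_{L^{5/2}(J_j\times\T^3)}^5\le CY^2 .$$

If $|t-s|\ge1/V$, a ball of radius $|t-s|V$ lies in a cube whose side is an integer not larger than $3|t-s|V$. Hence, for every $y$,
\begin{equation}\label{wind}
\int_{B_V}g(t,y+(t-s)v)\d v\le27V^3\|g(t)\|_{L^1(\T^3)} .
\end{equation}
This applies to $s\in J_i$ and $t\in J_j$ when $|i-j|\ge2$. With the change of variables $y=x+sv$, it gives $\|R\|_{L^2(\T^3\times B_V)}^2\le27V^3\|g\|_{L^1}^2$. Therefore
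$$
Y\le3\|F\|_{L^{5/4}}\|X^*\|_{L^5}+\|F\|_{L^2}\|R\|_{L^2}\le C\|F\|_{L^{5/4}}Y^{2/5}+\tfrac12Y,
$$
and the lemma follows.
\end{proof}

\subsection{The envelope of the solution}

For an interval $I\subset[0,T^\star)$ with left endpoint $t_0$, define
$$F_I(x,v)=\min\Big(K,\ f^\#(t_0,x,v)+\int_I\Q_+(f,f)^\#(s,x,v)\d s\Big).$$
By \eqref{mild}, Proposition \ref{max} and \eqref{weak},
\begin{equation}\label{env}
f(t,x,v)\le F_I(x-tv,v)\quad(t\in I),\qquad\iint w_0^kF_I\d v\d x\le m_k(t_0)+\Gamma_I[S^k].
\end{equation}

\begin{prop}\label{shell}
Let $I\subset[0,T^\star)$ be a compact interval, $W\ge1$ and $0<\eta\le1$. Let $\chi$ be the indicator of $((1-\eta)W,W]$, and put $M=\iint\chi(w_0)F_I\d v\d x$. Then
$$
\Gamma_I[\chi(w)\chi(w_*)]\le CM\Big((\eta K^2W^3M)^{1/3}+\kappa|I|(KW^3M)^{1/2}\Big),
$$
with an absolute constant $C$.
\end{prop}

\begin{proof}
Put $F=\chi(w_0)F_I$. The velocities involved satisfy $|v|\le W^{1/2}$. By \eqref{env}, the left-hand side is therefore at most $2W^{1/2}\int_I\int_\Omega\rho_F^2$.

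At fixed $(t,x)$, the set $\{v:w\le s\}$ has volume $\frac{4\pi}3b^{-3/2}(s-a)_+^{3/2}$, whose derivative in $s$ is at most $2\pi s^{1/2}$. Hence $\rho_F\le2\pi\eta KW^{3/2}$. Moreover,
$$\|F\|_{L^{5/4}}^{5/3}\le K^{1/3}M^{4/3},\qquad\|F\|_{L^2}\le(KM)^{1/2},\qquad\int_\Omega\rho_F\d x=M .$$
We apply Theorem \ref{stri} in the whole space. On the torus we apply Lemma \ref{torus} with $V=W^{1/2}$, and use $\rho_F^2\le\lambda\rho_F$ where $\rho_F\le\lambda$. In both cases,
$$
\int_I\int_\Omega\rho_F^2\le C(\eta KW^{3/2})^{1/3}K^{1/3}M^{4/3}+12\kappa|I|\,W^{3/4}(KM)^{1/2}M .
$$
Since $W^{5/4}\le W^{3/2}$, this is the claim.
\end{proof}

For $0<\theta<1$, let $\mathbf 1_\theta$ be the indicator of the pairs with $\min(w,w_*)>\theta\max(w,w_*)$. For integers $j\ge0$, put $W_j=\theta^{-j}$, and let $M_j=M_j(I)$ be the integral of $F_I$ over $\{\theta^2W_j<w_0\le W_j\}$.

\begin{cor}\label{near}
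For $k\ge3$ and $I=[t_0,t_1]\subset[0,T^\star)$,
\begin{gather}
\Gamma_I[S^k\mathbf 1_\theta]\le C2^k\sum_{j\ge0}\delta_jW_j^kM_j,\label{n1}\\
\sum_{j\ge0}W_j^kM_j\le2\theta^{-2k}\big(m_k(t_0)+\Gamma_I[S^k]\big),\label{n2}
\end{gather}
where $\delta_j=\big((1-\theta)K^2W_j^3M_j\big)^{1/3}+\kappa|I|(KW_j^3M_j)^{1/2}$.
\end{cor}

\begin{proof}
For a pair counted by $\mathbf 1_\theta$, choose $j$ with $\max(w,w_*)\in(\theta W_j,W_j]$. Then both $w$ and $w_*$ lie in $(\theta^2W_j,W_j]$, and $S\le2W_j$. Proposition \ref{shell} with $\eta=1-\theta^2\le2(1-\theta)$ gives \eqref{n1}. Each number lies in at most two of these intervals, so \eqref{n2} follows from \eqref{env}.
\end{proof}

\section{Propagation of moments and pointwise bounds}\label{sec:mom}

In this section $T=T^\star\in(0,\infty]$ if $\Omega=\R^3$. If $\Omega=\T^3$, then $T$ is any finite number with $0<T\le T^\star$.

\subsection{The critical space-time bound}

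\begin{prop}\label{crit}
One has $\Gamma_{[0,T)}[S^3]<\infty$.
\end{prop}

\begin{proof}
Fix $m>0$ with $m\ge m_3(0)$. For a compact interval $I\subset[0,T)$, put
$$Z(I)=\Gamma_I[S^3],\qquad D(I)=\Gamma_I[S(w-w_*)^2].$$
Let $0<\eta\le1/4$ and $\theta=1-\eta$. Pairs not counted by $\mathbf 1_\theta$ satisfy $|w-w_*|\ge\eta S/2$. For the others we use Corollary \ref{near} with $k=3$, and $m_3(t_0)\le m$. This gives, with an absolute constant $C_0$,
\begin{equation}\label{boot}
\begin{split}
Z(I)\le4\eta^{-2}D(I)&+C_0(\eta K^2)^{1/3}\big(m+Z(I)\big)^{4/3}\\
&+C_0\kappa|I|K^{1/2}\big(m+Z(I)\big)^{3/2}.
\end{split}
\end{equation}
Choose $\eta$ and $\ell>0$, depending only on $K$ and $m$, such that
$$C_0(\eta K^2)^{1/3}(2m)^{4/3}\le m/4,\qquad C_0\ell K^{1/2}(2m)^{3/2}\le m/4 .$$
Call $I$ admissible if $D(I)\le\eta^2m/16$ and $\kappa|I|\le\ell$. For such an interval, \eqref{boot} excludes the value $Z(I)=m$. Subintervals of an admissible interval are admissible, and $t\mapsto Z([t_0,t])$ is continuous and vanishes at $t_0$. Hence $Z(I)<m$ for every admissible $I$.

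By Proposition \ref{six}, $D([0,t])\le8m/3$ for all $t<T$. So $[0,t]$ is a union of at most $1+43\eta^{-2}+\kappa T/\ell$ admissible intervals. This number does not depend on $t$.
\end{proof}

\subsection{Moments of all orders}

\begin{prop}\label{allmom}
For every $k$, one has $\sup_{t<T}m_k(t)<\infty$.
\end{prop}

\begin{proof}
Let $k\ge3$, and choose $\theta\in(0,1)$ with $(1+\theta)^k\le2$. Pairs not counted by $\mathbf 1_\theta$ satisfy $w^k+w_*^k\ge\frac12S^k$. Therefore
$$\tfrac14S^k-w^k-w_*^k\le-\tfrac14S^k+\tfrac12S^k\mathbf 1_\theta .$$
With $I=[0,t]$ and $t<T$, \eqref{mom} gives
\begin{equation}\label{mk}
m_k(t)+\tfrac18\Gamma_I[S^k]\le m_k(0)+\tfrac14\Gamma_I[S^k\mathbf 1_\theta].
\end{equation}

We have $F_I\le F_{[0,T)}$, and $w_0^3F_{[0,T)}$ is integrable by \eqref{env} and Proposition \ref{crit}. Hence $W_j^3M_j$ and $\delta_j$ are bounded and tend to zero as $j\to\infty$, uniformly in $t<T$. Split the sum in \eqref{n1} at a large index independent of $t$. The first terms are bounded uniformly in $t$, and we apply \eqref{n2} to the others. We obtain
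$$\Gamma_I[S^k\mathbf 1_\theta]\le C+\tfrac12\big(m_k(0)+\Gamma_I[S^k]\big),$$
with $C$ independent of $t$. Since $\Gamma_I[S^k]$ is finite, it can be absorbed in \eqref{mk}.
\end{proof}

\subsection{Pointwise bounds}

\begin{prop}\label{sup}
For every $k$, one has $\sup_{t<T}\|f(t)\|_k<\infty$.
\end{prop}

\begin{proof}
Constants may now depend on $k$, $f$ and $T$. Put $\rho_k(t,x)=\int w^kf\d v$. By \eqref{p2} and $f\le K$,
\begin{equation}\label{duh}
w^kf(t,x,v)\le\|f_0\|_k+C\int_0^t\rho_{4k+6}\big(s,x-(t-s)v\big)^{1/2}\frac{\d s}{b(s)} .
\end{equation}
In both geometries $1/b$ is integrable on $[0,T)$. It is therefore enough to show that every $\rho_k$ is bounded on $[0,T)\times\Omega$.

By the Cauchy--Schwarz inequality, $\rho_l^2\le K\rho_{2l+2}\int w^{-2}\d v$. So Proposition \ref{allmom} shows that $\|\rho_l(t)\|_{L^2(\Omega)}$ is bounded on $[0,T)$ for each $l$. Next, for $G\ge0$ on $\Omega$ and $r>0$,
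$$\int_{B_V}G(x-rv)\d v\le C(r^{-3}+V^3)\|G\|_{L^1(\Omega)},$$
by the covering argument used for \eqref{wind}. Summing over dyadic values of $V$, we get
$$\int\langle v\rangle^{-4}G(x-rv)\d v\le C(1+r^{-3})\|G\|_{L^1(\Omega)} .$$
Take $G=\rho_l(s)^2$. H\"older's inequality then gives
$$\int\langle v\rangle^{-4}\rho_l(s,x-rv)^{1/2}\d v\le C(1+r^{-3/4}).$$
We now write \eqref{duh} with $k+2$ in place of $k$, multiply by $w^{-2}\le\langle v\rangle^{-4}$, and integrate in $v$:
$$\rho_k(t,x)\le C+C\int_0^t\big(1+(t-s)^{-3/4}\big)\frac{\d s}{b(s)} .$$
The right-hand side is bounded on $[0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T^\star$ were finite, Proposition \ref{sup} with $T=T^\star$ would contradict Proposition \ref{local}. So the strong solution is global. The monotonicity statements are Propositions \ref{max} and \ref{six}. Smoothness follows from Proposition \ref{smooth}, and uniqueness among weak solutions from Proposition \ref{stab}.
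\end{proof}

\part{Long-time behavior}

\section{Scattering and decay of the mass}

\begin{proof}[Proof of Theorem \ref{long}]
(1) In the whole space, Proposition \ref{sup} holds with $T=\infty$. By \eqref{p1}, the first inequality of \eqref{p2} and Lemma \ref{two},
$$
\Sigma_f\le Cb^{-2}w^{1/2},\qquad w^k\Q_+(f,f)\le2\|f\|_k\Sigma_{w^kf}\le C_kb^{-2}w^{1/2}.
$$
Thus $\|\B(f,f)(t)\|_k\le C_k(1+t^2)^{-2}$ for all $k$, and \eqref{mild} gives the convergence of $f^\#$ at the stated rate. The bound on the density follows from $\int w^{-2}\d v\le Cb^{-3/2}$. Finally,
$$f^\#(t)\ge f_0\exp\Big(-\int_0^t\Sigma_f^\#\d s\Big)\ge f_0\exp(-C\sqrt{w_0}).$$

(2) Let $\rho=\int f\d v$. Among functions $0\le g\le K$ of mass $\rho$, the quantity $\Sigma_g(v)$ is smallest when $g$ is $K$ times the indicator of a ball centered at $v$. Hence $\Sigma_f\ge\frac34c_K\rho^{4/3}$, with $c_K=(3/(4\pi K))^{1/3}$. By Jensen's inequality,
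$$\dot n=-\alpha\iint f\Sigma_f\d v\d x\le-\tfrac34\alpha c_K\int_{\T^3}\rho^{7/3}\d x\le-\tfrac34\alpha c_Kn^{7/3}.$$
This integrates to the upper bound.

For the lower bound, choose $R,\e>0$ and a set $E\subset\T^3\times B_R$ of positive measure on which $f_0\ge\e$. By H\"older's inequality and Proposition \ref{six},
$$\iint_E\Sigma_f^\#\d v\d x\le\iint_{\T^3\times B_R}\Sigma_f\d v\d x\le C\iint w^{1/2}f\d v\d x\le Cn^{5/6}.$$
Jensen's inequality on $E$ then gives
$$n(t)\ge\e\iint_E\exp\Big(-\int_0^t\Sigma_f^\#\d s\Big)\d v\d x\ge\e|E|\exp\Big(-C\int_0^tn^{5/6}\d s\Big).$$
If $n(t)=o(t^{-6/5})$, the last integral is $o(\log t)$. Then $n(t)\ge t^{-o(1)}$, a contradiction.
\end{proof}

\section{Self-similarity for every annihilation probability}

In this section $0<\alpha<1$, and all functions are radial in $v$ and independent of $x$. We write $g(r)$ for the value of $g$ at $|v|=r$.

\subsection{Isotropic distributions}

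For radial $g$, the collision integrals reduce to
\begin{gather}
\Sigma_g(r)=4\pi\int_0^\infty\Big(\max(r,s)+\frac{\min(r,s)^2}{3\max(r,s)}\Big)g(s)s^2\d s,\label{r1}\\
\Q_+(g,g)(r)=8\pi\iint_{s^2+q^2\ge r^2}\frac{\min\big(r,s,q,\sqrt{s^2+q^2-r^2}\big)}r\,g(s)g(q)\,sq\d s\d q,\label{r2}
\end{gather}
where $s,q>0$ and the quotient in \eqref{r2} equals $1$ at $r=0$. These classical formulas go back to Carleman \cite{Ca1}; see \cite{EV} for this form of the kernel. The constant in \eqref{r2} can be read from \eqref{carl} at $v=0$.

\begin{lem}\label{radial}
Let $0\le g\in\X$ be radial, with mass $n$. Then
$$\tfrac23\int_{B_r}g\d v\le\partial_r\Sigma_g(r)\le n .$$
Moreover $\Q_+(g,g)$ is nonincreasing in $r$, and
$$\Q_+(g,g)(0)-\Q_+(g,g)(r)\le2nr\sup g .$$
\end{lem}

\begin{proof}
The derivative in $r$ of the kernel in \eqref{r1} lies in $[0,1]$, and it is at least $2/3$ when $s\le r$. This gives the first claim.

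The kernel in \eqref{r2}, extended by zero, is nonincreasing in $r$ and equals $1$ when $s,q\ge r$. Put $I_-=\int_0^rg(s)s\d s$ and $I_+=\int_r^\infty g(s)s\d s$. Then
$$\Q_+(g,g)(0)-\Q_+(g,g)(r)\le8\pi(I_-^2+2I_-I_+).$$
Let $n_-$ and $n_+$ be the masses inside and outside $B_r$. The Cauchy--Schwarz inequality gives $I_-^2\le r(\sup g)n_-/(4\pi)$. Also $I_-\le r^2(\sup g)/2$ and $I_+\le n_+/(4\pi r)$. The last claim follows.
\end{proof}

We say that $\psi$ is \emph{$\Lambda$-doubling} if $\int_{B_r}\psi\le\Lambda\int_{B_{r/2}}\psi$ for all $r>0$. Radially nonincreasing functions are $8$-doubling. For a probability density $\psi$, put
$$\mathbf a_\psi=\int\psi\Sigma_\psi\d\xi,\qquad\mu_k=\int|\xi|^{2k}\psi\d\xi .$$
The next lemma says that annihilation cools a doubling distribution at a definite rate.

\begin{lem}\label{cool}
If $\psi\in\X$ is a radial, $\Lambda$-doubling probability density, then
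$$\int|\xi|^2\psi\Sigma_\psi\d\xi-\mathbf a_\psi\mu_1\ge\frac{\mu_1^{3/2}}{32\Lambda^2}.$$
\end{lem}

\begin{proof}
The left-hand side equals
$$\frac12\iint\big(\Sigma_\psi(\xi)-\Sigma_\psi(\xi_*)\big)\big(|\xi|^2-|\xi_*|^2\big)\psi\psi_*\d\xi_*\d\xi,$$
and the integrand is nonnegative. Choose $\ell$ with $\int_{B_\ell}\psi=1/2$, and put $p=\int_{B_{\ell/2}}\psi\ge1/(2\Lambda)$. If $|\xi|\ge\ell$ and $|\xi_*|\le\ell/2$, Lemma \ref{radial} gives $\Sigma_\psi(\xi)-\Sigma_\psi(\xi_*)\ge p|\xi|/3$. Also $|\xi|^2-|\xi_*|^2\ge\frac34|\xi|^2$. Keeping only these pairs and the symmetric ones, we get the lower bound
$$\frac{p^2}4\int_{|\xi|\ge\ell}|\xi|^3\psi\d\xi\ge\frac{p^2}8\mu_{3/2}\ge\frac{p^2}8\mu_1^{3/2}.\qedhere$$
\end{proof}

\subsection{Rescaled variables and a priori bounds}

Let $0\le f_0\in\X$ be radial. By \eqref{scaling} we may assume that its mass is $1$. By uniqueness, the strong solution $f$ on $[0,T^\star)$ is radial and independent of $x$. Define
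\begin{equation}\label{resc}
\beta(t)=1+\int_0^tn(s)\d s,\qquad\tau=\log\beta,\qquad f(t,v)=n\beta^3\psi(\tau,\beta v).
\end{equation}
Then $\psi(\tau)$ is a probability density, $\dot\tau=n/\beta$ and $\dot n=-\alpha\mathbf a_\psi n^2/\beta$. Consequently
\begin{equation}\label{clock}
\partial_\tau\psi+\operatorname{div}(\xi\psi)=\B(\psi,\psi)+\alpha\mathbf a_\psi\psi,\qquad\frac{\mathrm d}{\mathrm dt}\Big(\frac\beta n\Big)=1+\alpha\mathbf a_\psi,
\end{equation}
the first equation being understood in the weak sense. Note that $0<\mathbf a_\psi\le2\mu_1^{1/2}$.

\begin{lem}\label{rmom}
Suppose that $\psi(\tau)$ is $\Lambda$-doubling for $\tau\ge\tau_1$. Let $E_1$ be large enough in terms of $\alpha$ and $\Lambda$. For integers $k\ge2$, let $E_k$ be large enough in terms of $k$ and $E_1$. If $\mu_k\le E_k$ for all $k\ge1$ at time $\tau_1$, then the same holds at all later times.
\end{lem}

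\begin{proof}
Elastic collisions conserve the energy, so \eqref{clock} and Lemma \ref{cool} give
$$\frac{\mathrm d\mu_1}{\mathrm d\tau}\le2\mu_1-\frac\alpha{32\Lambda^2}\mu_1^{3/2}.$$
This settles $k=1$. For $k\ge2$ and $y,z\ge0$,
$$\tfrac2{k+1}(y+z)^k-y^k-z^k\le-\tfrac13(y^k+z^k)+2^k(y^{k-1}z+yz^{k-1}).$$
We take $y=|\xi|^2$ and $z=|\xi_*|^2$. After multiplication by $|\xi-\xi_*|$, the last term is at most $C_k(|\xi|^{2k}|\xi_*|+|\xi||\xi_*|^{2k})$. Lemma \ref{povz} and the inequality $\Sigma_\psi(\xi)\ge|\xi|$ then give
$$\frac{\mathrm d\mu_k}{\mathrm d\tau}\le C_k\big(1+\mu_1^{1/2}\big)\mu_k-\tfrac13\mu_{k+1/2}.$$
We conclude since $\mu_{k+1/2}\ge\mu_k^{1+1/(2k)}$.
\end{proof}

To exclude concentration at the origin, put $u(t,r)=\int_0^t\Sigma_f(s,r)\d s$ and write
\begin{equation}\label{split}
f=f_0e^{-u}+g,\qquad g(t,r)=(1-\alpha)\int_0^te^{u(s,r)-u(t,r)}\Q_+(f,f)(s,r)\d s .
\end{equation}
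By Lemma \ref{radial}, $e^{-u}$ and $g$ are nonincreasing in $r$. Hence so is $f$, if $f_0$ is.

\begin{lem}\label{flat}
Let $h=g$ and $t>0$, or let $h=f$ with $f_0$ nonincreasing. Then, for each $r$, the function $y(t)=1-h(t,r)/h(t,0)$ satisfies
$$\dot y\le\Big(1+\frac{2\sup f(t)}{h(t,0)}\Big)\dot\beta\,r .$$
If moreover $h(t,r)\ge h(t,0)(1-L\beta r)$ for all $r$, then $h(t,0)\le L^3n\beta^3$.
\end{lem}

\begin{proof}
Write $G=\Q_+(f,f)$. In both cases $h(t,0)>0$, $0\le y\le1$ and $\partial_th+h\Sigma_f=(1-\alpha)G$. Therefore
$$\dot y=(1-y)\big(\Sigma_f(r)-\Sigma_f(0)\big)+(1-\alpha)\frac{(1-y)G(0)-G(r)}{h(t,0)} .$$
The first claim follows from Lemma \ref{radial} and $\dot\beta=n$. The second follows from $h\le f$ and $\int(1-L\beta|v|)_+\d v=\pi/(3L^3\beta^3)$.
\end{proof}

\subsection{Existence of the profile and the scaling law}

\begin{proof}[Proof of Theorem \ref{self}]
(1) Choose constants $E_k$ as in Lemma \ref{rmom} with $\Lambda=8$, and larger than the moments of the uniform law on $B_1$. Let $\mathcal Z$ be the set of radially nonincreasing probability densities $\psi$ such that
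$$\psi(r)\ge\psi(0)(1-3r)\quad(r\ge0),\qquad\mu_k\le E_k\quad(k\ge1),$$
where functions equal almost everywhere are identified. This set is nonempty and convex. Its elements satisfy $\psi\le27$ and, by monotonicity, $\psi(r)\le C_kE_kr^{-2k-3}$. So they belong to $\X$, with uniform bounds. By Helly's theorem, $\mathcal Z$ is compact in $L^1_2:=L^1(\langle\xi\rangle^2\mathrm d\xi)$.

Let $f_0\in\mathcal Z$. Then $\sup f(t)=f(t,0)$, and Lemma \ref{flat} gives
$$y(t)\le3r+3r(\beta-1)=3\beta r.$$
Together with Lemma \ref{rmom}, this shows that $\psi(\tau)\in\mathcal Z$ as long as the solution exists. Since $n\le1$ and $1\le\beta\le1+t$, the norm $\|f(t)\|_7$ is bounded on bounded time intervals. Thus $T^\star=\infty$. By \eqref{clock}, $\dot\tau\ge C^{-1}/(1+t)$, so $\tau$ ranges over $[0,\infty)$.

We may therefore define $\mathcal U_\tau:\mathcal Z\to\mathcal Z$ by $\mathcal U_\tau f_0=\psi(\tau)$. These maps form a semigroup. Indeed, if $n_1,\beta_1,\tau_1$ are the values at a time $t_1$, the solution with datum $\psi(\tau_1)$ is
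$$(s,\xi)\longmapsto(n_1\beta_1^3)^{-1}f(t_1+s\beta_1/n_1,\ \xi/\beta_1).$$
Its mass is $n/n_1$, and its scaling factor \eqref{resc} is $\beta/\beta_1$.

The semigroup is jointly continuous. By Proposition \ref{stab}, $f(t)\in L^1_2$ depends continuously on $(t,f_0)$, and so do $n$ and $\beta$. Since $\beta$ increases strictly to infinity, $t$ is a continuous function of $(\tau,f_0)$. Finally, dilations act continuously on $L^1_2$.

By Schauder's theorem, each $\mathcal U_{2^{-j}}$ has a fixed point in $\mathcal Z$. A limit point $\psi_\alpha$ of these fixed points is fixed by $\mathcal U_\tau$ for all dyadic $\tau$, hence for all $\tau$. For this datum $\mathbf a_\psi$ is a positive constant. With $\gamma=(1+\alpha\mathbf a_\psi)^{-1}$, \eqref{clock} gives $\beta/\dot\beta=1+t/\gamma$. Hence
$$\beta=(1+t/\gamma)^\gamma,\qquad n=(1+t/\gamma)^{\gamma-1},$$
and \eqref{resc} is the stated solution. If $\alpha\ge1/2$, Proposition \ref{max} forces $4\gamma-1\le0$.

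\smallskip
(2) We compare $f$ with its monotone part $g$ from \eqref{split}. Fix $t_1\in(0,T^\star)$. Since $\alpha<1$, we have $g(t_1,0)>0$. Lemma \ref{radial} gives $g(t_1,0)-g(t_1,r)\le Cr$. Since $ge^u$ is nondecreasing in time, there is $\e>0$ such that
\begin{equation}\label{glow}
g(t,r)\ge\e\,e^{-u(t,r)},\qquad r\le\e,\quad t\ge t_1 .
\end{equation}
Let $t\ge t_1$. Then
$$\sup f(t)\le(\sup f_0)e^{-u(t,0)}+g(t,0)\le Cg(t,0).$$
Lemma \ref{flat} with $h=g$ now gives $g(t,r)\ge g(t,0)(1-L\beta r)$ for some $L$ independent of $t$. It follows that $\sup f(t)\le Cn\beta^3$, that is, $\psi\le C$.

Next, $f_0\le C\langle v\rangle^{-4}$ and $e^{-u}$ is radially nonincreasing. With \eqref{glow}, this gives, for every $r>0$,
$$\int_{B_r}f_0e^{-u}\d v\le C\int_{B_{\min(r,\e)}}e^{-u}\d v\le C\int_{B_r}g\d v .$$
Hence $\int_{B_r}f\le C\int_{B_r}g\le8C\int_{B_{r/2}}f$. So $\psi$ is uniformly doubling for $t\ge t_1$, and Lemma \ref{rmom} bounds all its moments.

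On $[0,t_1]$ these bounds are immediate. Since $f\le f_0+g$ with $g$ nonincreasing, they control $\|f(t)\|_7$ on bounded time intervals, and $T^\star=\infty$. The bound $\psi\le C$ implies that $\mu_1$ is bounded below. Thus $\Theta=\mu_1/(3\beta^2)$ is comparable to $\beta^{-2}$. By \eqref{clock}, $\beta/n$ is comparable to $1+t$. The three claimed estimates follow.
\end{proof}

\part{Appendix}
\appendix

\section{Local Cauchy theory}\label{app}

Here $0\le\alpha\le1$ and $\mathcal D=\partial_t+v\cdot\nabla_x$. All equations are understood along characteristics. We use two observations. First, if $k\ge6$ and $g\ge0$, then \eqref{p1} and \eqref{p3} give
\begin{equation}\label{a1}
w^k\big|2(1-\alpha)\Q_+(g,h)-\tilde g\Sigma_h\big|\le\|h\|_k\big(\tfrac12\Sigma_g+C_k\|g\|_{k+1}+C_k\|\tilde g\|_{k+1}\big).
\end{equation}
Second, suppose that $w^k|(\mathcal D+\Sigma_g)h|\le\frac12H(t)\Sigma_g+E(t)$, with $H$ nondecreasing. Then the integrating factor gives
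\begin{equation}\label{a2}
\|h(t)\|_k\le\|h(0)\|_k+\tfrac12H(t)+\int_0^tE(s)\d s .
\end{equation}

\begin{lem}\label{lin}
Suppose that $g\ge0$, $h$ and $R$ have all their norms $\|\cdot\|_k$ bounded on $[0,T]$, and that $\mathcal Dh=2\B(g,h)+R$. Then, for $k\ge6$,
$$\sup_{t\le T}\|h(t)\|_k\le C\Big(\|h(0)\|_k+\sup_{t\le T}\|R(t)\|_k\Big),$$
where $C$ depends only on $k$, $T$ and $\sup_{t\le T}\|g(t)\|_{k+1}$.
\end{lem}

\begin{proof}
Put $H(t)=\sup_{s\le t}\|h(s)\|_k$. By \eqref{a1} and \eqref{a2},
$$\tfrac12H(t)\le\|h(0)\|_k+\int_0^t\big(CH(s)+\|R(s)\|_k\big)\d s .$$
Gronwall's lemma concludes.
\end{proof}

\begin{prop}\label{local}
For $0\le f_0\in\X$, there is a unique strong solution on a maximal interval $[0,T^\star)$. If $T^\star<\infty$, then $\|f(t)\|_7$ is unbounded on $[0,T^\star)$.
\end{prop}

\begin{proof}
The difference $h$ of two strong solutions satisfies $\mathcal Dh=2\B(g,h)$, where $g$ is their average. So uniqueness follows from Lemma \ref{lin}.

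For existence, let $f^0=f_0(x-tv,v)$ and define nonnegative functions $f^j$ by
$$(\mathcal D+\Sigma_{f^j})f^{j+1}=(1-\alpha)\Q_+(f^j,f^j),\qquad f^{j+1}(0)=f_0 .$$
Put $N=1+\|f_0\|_7$. With the constants of \eqref{p4}, choose $T_0>0$ such that $e^{2C_7NT_0}\le2$. We claim that
$$f^j\le\Phi_k:=\|f_0\|_ke^{2C_kNt}w^{-k}\qquad\text{for all }k\ge7,\ t\le T_0 .$$
Indeed, if this holds for $f^j$, then $\|f^j\|_3\le2N$. By \eqref{p4},
$$\Q_+(f^j,f^j)\le(\Sigma_{f^j}+2C_kN)\Phi_k=(\mathcal D+\Sigma_{f^j})\Phi_k,$$
and so $f^{j+1}\le\Phi_k$.

Put $h^j=f^j-f^{j-1}$ and $g^j=\frac12(f^j+f^{j-1})$. Then
$$(\mathcal D+\Sigma_{g^j})h^{j+1}=2(1-\alpha)\Q_+(g^j,h^j)-g^{j+1}\Sigma_{h^j}.$$
By \eqref{a1} and \eqref{a2} with $k=6$,
$$\sup_{t\le T_0}\|h^{j+1}\|_6\le\big(\tfrac12+CNT_0\big)\sup_{t\le T_0}\|h^j\|_6 .$$
If $NT_0$ is a small absolute constant, the sequence converges. Its limit is a strong solution by dominated convergence. The construction works from any initial time $t_0$, with a lifespan depending only on $\|f(t_0)\|_7$. This gives the last claim.
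\end{proof}

\begin{prop}\label{smooth}
If $f_0$ is smooth and all its derivatives belong to $\X$, then $f\in C^\infty([0,T^\star)\times\Omega\times\R^3)$.
\end{prop}

\begin{proof}
For $\zeta=(y,z)\in\R^6$ with $0<|\zeta|\le1$, put
$$\mathcal T_\zeta h(t,x,v)=h(t,x+y+tz,v+z),\qquad\Delta_\zeta=(\mathcal T_\zeta-1)/|\zeta| .$$
The operators $\mathcal T_\zeta$ commute with $\mathcal D$ and $\B$, and they act on $h^\#$ as translations. They are uniformly bounded for each $\|\cdot\|_k$, since $\mathcal T_{\pm\zeta}w\le3w$.

Let $h=\Delta_{\zeta_1}\cdots\Delta_{\zeta_l}f$. The discrete Leibniz rule gives
$$\mathcal Dh=2\B(g,h)+R,\qquad g=\tfrac12\big(f+\mathcal T_{\zeta_1}\cdots\mathcal T_{\zeta_l}f\big)\ge0 .$$
Here $R$ is a finite sum of terms $\B(h_1,h_2)$, where $h_1,h_2$ are translates of difference quotients of $f$ of order less than $l$. By \eqref{p1} and \eqref{p3},
$$\|\B(h_1,h_2)\|_k\le C_k\|h_1\|_{k+2}\|h_2\|_{k+2},\qquad k\ge6.$$
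Lemma \ref{lin} and induction on $l$ now bound every $\|h(t)\|_k$, locally uniformly in $t$ and uniformly in the $\zeta_i$. Hence $f^\#$ is smooth in $(x,v)$, with rapidly decaying derivatives. The equation then gives smoothness in time.
\end{proof}

The last estimate is a version of the weighted $L^1$ argument used for the homogeneous Boltzmann equation; see \cite{MW} and the references there.

\begin{prop}\label{stab}
Let $f$ be a strong solution and $\tilde f$ a weak solution on $[0,T)$, with possibly different data. Then $N(t)=\iint\langle v\rangle^2|\tilde f-f|\d v\d x$ satisfies
$$N(t)\le N(0)\exp\Big(C\int_0^t\|f(s)\|_4\d s\Big).$$
\end{prop}

\begin{proof}
Put $g=\min(f,\tilde f)$, $p=\tilde f-g$, $q=f-g$ and $h=p-q$. Expanding the collision terms and multiplying by the sign of $h$, we find
$$
\mathcal D|h|\le\big(2\Q_+(g,|h|)-|h|\Sigma_g+g\Sigma_{|h|}\big)+\big(\Q_+(p,p)-p\Sigma_p\big)+\big(\Q_+(q,q)-q\Sigma_q\big).
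$$
Since $g,p\le\tilde f$ and $g,q\le f$, every term is integrable against $\langle v\rangle^2$. By \eqref{weak} and conservation of energy, the last two brackets integrate to zero, and the first has the same integral as $2g\Sigma_{|h|}$. Using $|v-v_*|\le\langle v\rangle\langle v_*\rangle$, we obtain
$$\dot N\le2N\sup_x\int\langle v\rangle^3f\d v\le C\|f\|_4N.\qedhere$$
\end{proof}

\end{document}
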